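# A resonance-free self-similar series for the resolvent on fractals and their blowups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ionescu, Pearse, Rogers, Ruan and Strichartz expanded the resolvent kernel of the Laplacian on a p.c.f. fractal in a self-similar series, under infinitely many non-resonance conditions on the spectral parameter. We construct a self-similar series that is valid at every nonzero point of the resolvent set and is controlled only by the relative distance to the spectrum. It holds for Dirichlet and Neumann conditions, for non-regular harmonic structures, on generalized Sierpiński carpets, and on blowups. On p.c.f. sets its terms have finite rank and a closed form. For regular harmonic structures and arbitrary self-similar measures, we also prove exponential decay of the kernel, including in spectral gaps.

## 1. Introduction

### Previous results

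Let $K$ be a p.c.f. self-similar set with a regular harmonic structure, with weights $r_j$, and a self-similar measure, with weights $\mu_j$. Extending Kigami's formula for the Green kernel [Ki, §3.5], the paper [IPRRS] proves that the Dirichlet resolvent $(\lambda-\Delta)^{-1}$ has kernel

$$
G^\lambda(x,y)=\sum_w r_w\,\Psi^{r_w\mu_w\lambda}(F_w^{-1}x,F_w^{-1}y),\qquad
\Psi^\lambda=\sum_{p,q\in V_1\setminus V_0}(B^{-1})_{pq}\,\psi_p\otimes\psi_q .
\tag{1}
$$

Here $\psi_p$ solves $\Delta\psi_p=\lambda\psi_p$ in each 1-cell and equals $\mathbf 1_p$ on $V_1$, and $B_{pq}$ is the sum of its normal derivatives at $q$. The hypothesis is:

> **(NR)** None of the numbers $r_w\mu_w\lambda$ is a Dirichlet eigenvalue of $\Delta$.

Their Neumann formula also assumes (NR).

The strongest later results we know are due to Rogers [Ro]. For the particular measure $\mu_j=r_j^\alpha$, he extended (1) to blowups. He also proved exponential off-diagonal bounds for $\lambda$ off the negative real axis, with lower bounds for $\lambda>0$. He asked [Ro, §2] whether his results on blowups hold for other self-similar measures.

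Condition (NR) is a real restriction. On the Sierpiński gasket, terms of (1) have poles at infinitely many points well inside spectral gaps (§8).

### What is new

We replace $\Psi$ by a different generator $\Phi$ and prove

$$
G^\lambda(x,y)=\Theta(x,y)+\sum_w r_w\,\Phi^{r_w\mu_w\lambda}(F_w^{-1}x,F_w^{-1}y).
$$

Only the single term $\Theta$ depends on the boundary conditions.

1. **(NR) is removed.** It suffices that $\lambda\neq0$ is not in the spectrum, and the series obeys a sharp bound with no small denominators (Theorem A).
2. **Regularity and finite ramification are removed** (Theorem A). On p.c.f. sets, $\Phi$ and $\Theta$ have finite rank and are computed from the same functions as $\Psi$ (Theorem B).
3. **Exponential decay extends to spectral gaps and to every self-similar measure**, on regular p.c.f. sets and their blowups (Theorem C). With Corollary 2, this answers Rogers' question as regards the series and the upper bound.
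4. **On almost every blowup of a regular p.c.f. set or a carpet, $\Theta=0$.** There the partial sums are bounded exactly on the resolvent set (Theorem D).

The generator $\Phi^\lambda$ need not be symmetric, or holomorphic in $\lambda$. We prove no lower bounds. The excluded value $\lambda=0$ is the case treated by Kigami.

### The idea and its antecedents

A source that is orthogonal to all solutions of the homogeneous equation in a cell produces a response supported in that cell. This is the principle of non-radiating sources [DW], used in approximate form in numerical homogenization [HP, GMPZ]. We organize such sources into an exact orthogonal decomposition of the energy space, in the manner of Alpert's multiwavelets [Al]. Extension by zero, as for the localized eigenfunctions of [BK], then bounds every local problem by the global resolvent. The decay estimates use the exponential weights of Combes and Thomas [CT].

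## 2. Setting and results

### 2.1 Assumptions

Let $K$ be a compact metric space with $K=K_1\cup\dots\cup K_J$, where $J\ge2$, $K_j=F_j(K)$, and the $F_j$ are continuous injections. Let $\mu$ be a probability measure with $\mu=\sum_j\mu_j\,\mu\circ F_j^{-1}$, $\mu_j>0$, and $\mu(K_i\cap K_j)=0$ for $i\ne j$.

Functions are complex valued, and forms are linear in the first variable. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the $L^2$ inner product and norm.

Let $(\mathcal E,\mathcal F)$ be a closed nonnegative form on $L^2(K)$. Let $\mathcal F_0$ be a closed subspace of $\mathcal F$ that is dense in $L^2$. We assume:

- **(A1)** If $u\in\mathcal F$, then $u\circ F_j\in\mathcal F$ and $\mathcal E(u)=\sum_j r_j^{-1}\mathcal E(u\circ F_j)$, where $r_j>0$ and $\gamma_j:=r_j\mu_j<1$.
- **(A2)** If $u\in\mathcal F_0$, then $u\circ F_j^{-1}$, extended by zero, is in $\mathcal F_0$.
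- **(A3)** The bottom $t_1$ of the spectrum of $(\mathcal E,\mathcal F_0)$ is positive.

For pointwise statements we add:

- **(R)** All $r_j<1$, $\mu$ has full support, and $\mathcal F$ embeds compactly in $C(K)$.

**P.c.f. sets.** Take any harmonic structure and self-similar measure with $r_j\mu_j<1$, and let $\mathcal F_0=\{u:u|_{V_0}=0\}$. Then (A1)–(A3) hold, $\mathcal F$ embeds compactly in $L^2$, and $\mathcal F_0$ has codimension $b:=\#V_0$. If the structure is regular, that is, all $r_j<1$, then (R) holds and multiplication is continuous on $\mathcal F$. See [Ki, Ch. 3].

**Generalized Sierpiński carpets.** Take the canonical form [BB, BBKT] and put $V_0=K\cap\partial[0,1]^d$. Let $\mathcal F_0$ be the closure of $\{u\in\mathcal F\cap C(K):u|_{V_0}=0\}$.

This is a strongly local regular Dirichlet form with two-sided sub-Gaussian heat kernel bounds. It satisfies (A1), and a continuous $u$ is in $\mathcal F$ if and only if every $u\circ F_j$ is. See [Ka, §§2–3] for these statements. The last one gives (A2).

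The heat kernel bounds imply that $\mathcal F$ embeds compactly in $L^2$ and that only constants have zero energy. If (A3) failed, then $1\in\mathcal F_0$, and $\mathbf 1_{K_1}$ would have zero energy, which is impossible. Condition (R) holds when $r_j<1$, as for the standard carpet, by the Hölder embedding in [GHL].

### 2.2 Cells and blowups

The space $X=\bigcup_{n\ge0}X_n$ is either $K$, with all $X_n=K$, or a *blowup* [S1] along a sequence $\omega$. In a blowup, $X_0=K$, and $X_n$ is a copy of $K$ whose $\omega_n$-th 1-cell is $X_{n-1}$.

The cells of $X$ are the cells of all the $X_n$. A cell $C$ has a chart $F_C:K\to C$, and children $C_j$ with charts $F_C\circ F_j$. Define weights by

$$
r_K=\mu_K=1,\qquad r_{C_j}=r_Cr_j,\qquad \mu_{C_j}=\mu_C\mu_j,\qquad \gamma_C=r_C\mu_C .
$$

The cell $C$ carries the measure $\mu_C\,\mu\circ F_C^{-1}$, the form $\mathcal E^C(u)=r_C^{-1}\mathcal E(u\circ F_C)$, and the corresponding spaces $\mathcal F(C)$ and $\mathcal F_0(C)$. Elements of $\mathcal F_0(C)$ are always extended by zero.

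Let $\mathcal F(X)$ consist of the $u\in L^2(X)$ with $u|_{X_n}\in\mathcal F(X_n)$ for all $n$ and $\mathcal E(u):=\lim_n\mathcal E^{X_n}(u)<\infty$. Let $\mathcal F_0(X)$ be the closure of $\bigcup_n\mathcal F_0(X_n)$. Fix a closed subspace

$$
\mathcal F_0(X)\subset\mathcal D\subset\mathcal F(X),
$$

and let $H=-\Delta$ be the operator of $(\mathcal E,\mathcal D)$. The two extreme choices are the Dirichlet and Neumann conditions.

Put $\mathcal E_z=\mathcal E+z\langle\cdot,\cdot\rangle$. For $\lambda\ne0$ we write

$$
s=|\lambda|,\qquad (u,v)=\mathcal E_s(u,v),\qquad \|u\|^2=(u,u),\qquad
\kappa=\kappa(\lambda)=\sup_{t\in\sigma(H)}\frac{t+s}{|t+\lambda|}.
$$

A subscript $C$ on a norm or inner product means restriction to $C$. The number $\kappa$ is finite exactly when $\lambda\notin\sigma(\Delta)$, and

$$
1\le\kappa\le 1+\frac{2|\lambda|}{\operatorname{dist}(\lambda,\sigma(\Delta))}.
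$$

Given a family of operators $\Xi^z$ on $L^2(K)$, define its copy on $C$ by

$$
\Xi_Cf=\gamma_C\,[\Xi^{\gamma_C\lambda}(f\circ F_C)]\circ F_C^{-1},
$$

extended by zero. In terms of kernels,

$$
\Xi_C(x,y)=r_C\,\Xi^{\gamma_C\lambda}(F_C^{-1}x,F_C^{-1}y).
$$

### 2.3 The generator

For a cell $C$, define

$$
\begin{aligned}
N_C^z&=\{h\in\mathcal F(C):\mathcal E^C_z(h,v)=0\text{ for all }v\in\mathcal F_0(C)\},\\
Z_C=Z_C^\lambda&=\{u\in\mathcal F_0(C):\langle u,h\rangle=0\text{ for all }h\in N_C^{\bar\lambda}\}.
\end{aligned}
$$

Elements of $N_C^z$ restrict to elements of $N_{C_j}^z$, so $Z_{C_j}\subset Z_C$. Using the inner product $(\cdot,\cdot)$, put

$$
W_C=Z_C\ominus\bigoplus_jZ_{C_j}.
$$

Let $P_C$ and $Q_C$ be the orthogonal projections of $\mathcal D$ onto $Z_C$ and $W_C$. Let $\Pi$ be the projection onto the orthogonal complement of all the $Z_C$.

Define $L_C:\mathcal F_0(C)\to\mathcal F(C)$ by

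$$
(L_Ca,v)_C=\mathcal E^C_\lambda(a,v)\qquad\text{for all }v\in\mathcal F(C).
$$

The test functions $v$ are not required to vanish on the boundary. Call $\lambda$ *admissible* if $L_K$ is bounded below. In that case $W_K\subset\operatorname{Ran}L_K$ by Lemma 1 below. For an orthonormal basis $(e_k)$ of $W_K$, set

$$
\Phi^\lambda f=\sum_k\langle f,e_k\rangle\,L_K^{-1}e_k .
\tag{2}
$$

This operator does not depend on the basis, on $X$, or on $\mathcal D$.

### 2.4 Results

**Theorem A.** *Assume (A1)–(A3), and let $0\ne\lambda\notin\sigma(\Delta)$. Then every $\gamma_C\lambda$ is admissible, and*

$$
(\lambda-\Delta)^{-1}=\Theta+\sum_C\Phi_C,
\tag{3}
$$

*where $\Theta=T\Pi(s+H)^{-1}$ and $T=(s+H)(\lambda+H)^{-1}$. The series converges strongly and unconditionally.*

*(a) Every subseries has $L^2$ operator norm at most $\kappa/s$. If $\mathcal A$ is a family of pairwise non-nested cells, the sum over all their subcells has norm at most $\kappa t_1^{-1}\sup_{C\in\mathcal A}\gamma_C$.*

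*(b) Assume also (R), and let $g$ be the kernel of $(s+H)^{-1}$. All operators in (3) have kernels that are continuous on each $X_n\times X_n$, the identity (3) holds pointwise, and*

$$
|\Theta(x,y)|+\sum_C|\Phi_C(x,y)|\le\kappa\sqrt{g(x,x)g(y,y)} .
\tag{4}
$$

*The subcells of a family $\mathcal A$ as in (a) contribute at most $\kappa c_0\sup_{C\in\mathcal A}r_C$ to this sum, where $c_0=\sup_{0\ne u\in\mathcal F_0}\|u\|_\infty^2/\mathcal E(u)$.*

In particular, on $K$ the series converges geometrically in operator norm, and under (R) also uniformly.

For p.c.f. sets, and $z$ not a Dirichlet eigenvalue of $\Delta$, let $\eta_p^z\in N_K^z$ have boundary values $\mathbf 1_p$. Let $M(z)_{pq}=\partial_n\eta_q^z(p)$ be the Dirichlet-to-Neumann matrix. Square brackets denote divided differences in $z$, interpreted as derivatives when arguments coincide.

**Theorem B.** *Let $K$ be p.c.f. with $r_j\mu_j<1$. The harmonic structure need not be regular.*

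*(a) A number $\lambda\neq0$ is admissible if and only if no $\lambda$-eigenfunction of $\Delta$ on $K$ satisfies both Dirichlet and Neumann conditions. On the admissible set, $\Phi^\lambda$ has rank $\#(V_1\setminus V_0)+(J-1)b$ and is norm continuous in $\lambda$. In the regular case it is also continuous with values in $C(K\times K)$. The rank of $\Theta$ is at most $2b$.*

*(b) For $X=K$ with Dirichlet conditions and $0\neq\lambda\notin\sigma(\Delta)$,*

$$
\Theta^\lambda(x,y)=-\sum_{p,q\in V_0}\eta_q[\lambda,\bar\lambda](x)\,\big(M[\lambda,\bar\lambda,s]^{-1}\big)_{qp}\,\eta_p[\lambda,s](y).
\tag{5}
$$

*If in addition no $\gamma_j\lambda$ is a Dirichlet eigenvalue, then*

$$
\Phi^\lambda=\Psi^\lambda-\Theta^\lambda+\sum_j\Theta_{K_j}.
\tag{6}
$$

*At every other admissible $\lambda$, the right side of (6) has a limit, and that limit is $\Phi^\lambda$.*

For the decay estimates, let $\Lambda$ be the family of maximal cells with $\gamma_Cs\le1$. The *chemical distance* $d_s(x,y)$ is the least number of cells in a chain of successively intersecting cells of $\Lambda$ from $x$ to $y$, with $d_s(x,x)=0$. Put $\partial C=F_C(V_0)$.

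**Theorem C.** *Let $K$ be p.c.f. with a regular harmonic structure and any self-similar measure. Let $X$ be $K$ or any blowup, with Dirichlet or Neumann conditions. Let $0\neq\lambda\notin\sigma(\Delta)$, with $s\ge1$ if $X=K$. Then*

$$
|G^\lambda(x,y)|\le3\kappa\sqrt{g(x,x)g(y,y)}\;e^{-c\,d_s(x,y)/\kappa}.
\tag{7}
$$

*For every cell $D$, every $y\in D$ and every $x\in X$,*

$$
|\Theta(x,y)|+\sum_{C\not\subset D}|\Phi_C(x,y)|\le A\kappa\sqrt{g(x,x)g(y,y)}\;e^{-c\,d_s(y,\partial D)/\kappa}.
\tag{8}
$$

*Also $g(x,x)\le Ar_C$ whenever $x\in C\in\Lambda$. The constants $A,c>0$ depend only on $(K,\mathcal E,\mu)$.*

For $\mu_j=r_j^\alpha$, the last bound gives $g(x,x)\le As^{-1/(\alpha+1)}$.

A p.c.f. blowup is *without boundary* if no point lies in infinitely many $\partial X_n$. This holds whenever $\omega$ contains every finite word, and hence for almost every $\omega$.

**Theorem D.** *Let $\mathcal D=\mathcal F(X)$, where $X$ is one of the following:*

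*(i) a blowup without boundary of a p.c.f. set with a regular harmonic structure and any self-similar measure;*

*(ii) a blowup of a generalized Sierpiński carpet along a sequence containing every finite word.*

*Then $(\lambda-\Delta)^{-1}=\sum_C\Phi_C$ whenever $0\ne\lambda\notin\sigma(\Delta)$.*

*Conversely, suppose that $\lambda\ne0$ and all $\gamma_C\lambda$ are admissible. Let $\kappa_n$ be the norm of $\sum_{C\subset X_n}\Phi_C$ from the antidual of $(\mathcal D,\|\cdot\|)$ to $\mathcal D$. Then $\sup_n\kappa_n=\kappa(\lambda)$. So the partial sums are bounded if and only if $\lambda\notin\sigma(\Delta)$.*

## 3. Proof of Theorem A

For $a\in\mathcal F_0(C)$ and $v\in\mathcal F(X)$, assumptions (A1)–(A3) give

$$
\mathcal E_z(a,v)=\mathcal E_z^C(a,v),\qquad \|v\|_C\le\|v\|,\qquad \|a\|_2^2\le\gamma_Ct_1^{-1}\mathcal E(a).
\tag{9}
$$

The same holds with any cell containing $C$ in place of $X$.

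**Lemma 1.** *Let $\lambda\ne0$.*

*(a) $Z_C=\bigoplus_{C'\subset C}W_{C'}$, and $\Pi+\sum_CQ_C$ is the identity on $\mathcal D$.*

*(b) If $L_C$ is bounded below, then $Z_C\subset\operatorname{Ran}L_C$.*

*(c) $L_CZ_C^s\subset Z_C^\lambda$.*

*Proof.* (a) If $C'$ is a proper subcell of $C$, then $W_{C'}\subset Z_{C_j}\perp W_C$ for some $j$. If $C$ and $C'$ are not nested, then $W_C\perp W_{C'}$ by (9).

Suppose $u\in Z_C$ is orthogonal to every $W_{C'}$ with $C'\subset C$. For each $m$, it lies in the sum of the spaces $Z_{C'}$ over the descendants of $C$ of generation $m$. By (9),

$$
\|u\|_2^2\le\gamma_C(\max_j\gamma_j)^m\,t_1^{-1}\mathcal E(u).
$$

Letting $m\to\infty$ gives $u=0$. Both assertions follow.

(b) Since $(L_Ca,h)_C=\overline{\mathcal E^C_{\bar\lambda}(h,a)}$, we have $(\operatorname{Ran}L_C)^\perp=N_C^{\bar\lambda}$. For $u\in\mathcal F_0(C)$ and $h\in N_C^{\bar\lambda}$,

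$$
(u,h)_C=(s-\lambda)\langle u,h\rangle .
\tag{10}
$$

Hence $Z_C\perp N_C^{\bar\lambda}$. The range of $L_C$ is closed, so it contains $Z_C$.

(c) If $\lambda=s$, then $L_C$ is the inclusion. Otherwise, let $a\in Z_C^s$ and $u=L_Ca$. For $h\in N_C^s$,

$$
(u,h)_C=(a,h)_C+(\lambda-s)\langle a,h\rangle=0 .
$$

So $u\in(N_C^s)^\perp=\mathcal F_0(C)$. Also $u\perp N_C^{\bar\lambda}$, so (10) gives $u\in Z_C^\lambda$. ∎

Now let $\lambda\notin\sigma(\Delta)$. By the spectral theorem, $T$ is an isomorphism of $(\mathcal D,\|\cdot\|)$ of norm $\kappa$, and $\mathcal E_\lambda(Tu,v)=(u,v)$. Therefore

$$
\|a\|\le\kappa\sup_{v\in\mathcal D,\ \|v\|\le1}|\mathcal E_\lambda(a,v)|\qquad(a\in\mathcal D).
\tag{11}
$$

The next lemma replaces (NR).

**Lemma 2.** *For every cell $C$ and every $a\in\mathcal F_0(C)$, we have $\|a\|\le\kappa\|L_Ca\|_C$. Moreover $T=L_C^{-1}$ on $Z_C$. In particular, $TZ_C\subset\mathcal F_0(C)$.*

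*Proof.* By (9), $|\mathcal E_\lambda(a,v)|=|(L_Ca,v)_C|\le\|L_Ca\|_C\|v\|$. So (11) gives the inequality.

For $u\in Z_C$, Lemma 1(b) now provides $a=L_C^{-1}u$. Both $a$ and $u$ lie in $\mathcal F_0(C)$. Hence, for all $v\in\mathcal D$,

$$
\mathcal E_\lambda(a,v)=(u,v)_C=(u,v)=\mathcal E_\lambda(Tu,v).
$$

By (11), $a=Tu$. ∎

**The series.** The map $u\mapsto r_C^{1/2}u\circ F_C^{-1}$ carries $\mathcal E_{\gamma_Cz}$ on $K$ to $\mathcal E_z^C$, for every $z$. It therefore identifies $Z_K,W_K,L_K$ at the parameter $\gamma_C\lambda$ unitarily with $Z_C,W_C,L_C$ at the parameter $\lambda$.

By Lemma 2, $\gamma_C\lambda$ is admissible. For an orthonormal basis $(e_k)$ of $W_C$,

$$
\Phi_Cf=\sum_k\langle f,e_k\rangle\,Te_k=TQ_C(s+H)^{-1}f .
$$

Since $(\lambda+H)^{-1}=T(s+H)^{-1}$, Lemma 1(a) gives (3).

**Part (a).** Every subseries equals $TQ(s+H)^{-1}$ for an orthogonal projection $Q$. Suppose that $\|u\|_2^2\le\beta\|u\|^2$ on both $\operatorname{Ran}Q$ and $T\operatorname{Ran}Q$. For $u=Q(s+H)^{-1}f$ we have

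$$
\|u\|^2=\langle f,u\rangle\le\beta^{1/2}\|f\|_2\|u\|,
$$

so $\|Tu\|_2\le\kappa\beta\|f\|_2$.

One can always take $\beta=1/s$. For the subcells of $\mathcal A$, Lemma 2 shows that both spaces lie in $\mathcal M=\bigoplus_{C\in\mathcal A}\mathcal F_0(C)$. There (9) allows $\beta=t_1^{-1}\sup_{\mathcal A}\gamma_C$.

**Part (b).** By (R), there are $k_y\in\mathcal D$ with $u(y)=(u,k_y)$, and $\|k_y\|^2=g(y,y)$. The unit ball of $\mathcal F$ is equicontinuous, so $y\mapsto k_y$ is norm continuous on each $X_n$.

For a bounded operator $U$ on $\mathcal D$, the kernel of $U(s+H)^{-1}$ is $(Uk_y,k_x)$. Thus

$$
\Phi_C(x,y)=(Q_Ck_y,Q_CT^*k_x),\qquad \Theta(x,y)=(\Pi k_y,\Pi T^*k_x).
\tag{12}
$$

By Lemma 1(a), these numbers sum to $(Tk_y,k_x)=G^\lambda(x,y)$. By Cauchy–Schwarz, their absolute values sum to at most $\|k_y\|\,\|T^*k_x\|$. This is (4).

For subcells of $\mathcal A$, Lemma 2 lets us replace $k_x$ and $k_y$ in (12) by their projections onto $\mathcal M$. If $u=\sum u_C\in\mathcal M$, then at most one $u_C$ is nonzero at a given point, because the product of two of them is continuous and vanishes almost everywhere. Hence

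$$
|u(x)|^2\le c_0\sup_{\mathcal A}r_C\,\|u\|^2 .
$$

So the projections have squared norm at most $c_0\sup_{\mathcal A}r_C$. Cauchy–Schwarz gives the last assertion. ∎

## 4. Proof of Theorem B

**Part (a).** Let $H_N$ be the Neumann operator on $K$. Then

$$
L_Ka=a+(\lambda-s)(s+H_N)^{-1}a .
$$

This is a compact perturbation of the inclusion $\mathcal F_0\to\mathcal F$, so it is Fredholm of index $-b$. It is therefore bounded below if and only if it is injective. Its kernel consists of the joint Dirichlet–Neumann eigenfunctions.

Let $\lambda$ be admissible. A joint eigenfunction on $K_j$ extends by zero to one on $K$, so every $\gamma_j\lambda$ is admissible too. The index gives $\dim N_K^{\bar\lambda}=b$. Since $\mathcal F_0$ is dense in $L^2$, the space $Z_K$ has codimension $b$ in $\mathcal F_0$. Likewise $\bigoplus_jZ_{K_j}$ has codimension $\#(V_1\setminus V_0)+Jb$ in $\mathcal F_0$. The difference of these codimensions is $\dim W_K$, which is the rank of $\Phi^\lambda$.

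Elements of $\operatorname{Ran}\Pi$ restrict to the $2b$-dimensional space $\mathcal F(X_n)\ominus Z_{X_n}$, for every $n$. Hence $\operatorname{rank}\Theta\le2b$.

For continuity, note that the inner product and $L_K$ depend continuously on $\lambda$. So do the left inverse $L^+=(L_K^*L_K)^{-1}L_K^*$ and the projection $1-L_KL^+$ onto $N_K^{\bar\lambda}$. Locally in $\lambda$, the space $Z_K$ is thus the common kernel in $\mathcal F_0$ of $b$ independent functionals that vary continuously. Hence $P_K$ is continuous, and similarly each $P_{K_j}$. Taking these projections in $\mathcal F$, we have

$$
\Phi^\lambda=L^+\Big(P_K-\sum_jP_{K_j}\Big)(s+H_N)^{-1},
$$

which is norm continuous. In the regular case, the kernel formula $(Uk_y,k_x)$ from §3 shows that the continuity is uniform in $x,y$.

**Part (b).** Here $H$ is the Dirichlet operator on $K$. The defining equations give

$$
\overline{\eta_p^z}=\eta_p^{\bar z},\qquad \eta_p[z,z']=-(z+H)^{-1}\eta_p^{z'} .
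$$

By Gauss–Green, $M(z)_{pq}=\mathcal E_z(\eta_q^z,\overline{\eta_p^{z'}})$ for any $z'$. Taking $z'=z$ shows that $M$ is symmetric. Exchanging the roles of $z$ and $z'$ and subtracting gives

$$
M[z,z']_{pq}=\int\eta_q^z\eta_p^{z'}\,d\mu,\qquad
M[z,z',z'']_{pq}=\int\eta_q^z\,\eta_p[z',z'']\,d\mu .
$$

The space $\operatorname{Ran}\Pi=\mathcal F_0\ominus Z_K$ has the basis

$$
\theta_q=(s+H)^{-1}\eta_q^{\bar\lambda}=-\eta_q[\bar\lambda,s],\qquad q\in V_0 .
$$

Its Gram matrix is

$$
S_{pq}=(\theta_q,\theta_p)=\langle\eta_q^{\bar\lambda},\theta_p\rangle=-M[\bar\lambda,\lambda,s]_{pq},
$$

so the matrix in (5) is invertible. Also $T\theta_q=-\eta_q[\lambda,\bar\lambda]$. Substituting into

$$
\Theta f=\sum_{p,q}T\theta_q\,(S^{-1})_{qp}\,\langle f,\theta_p\rangle
$$

gives (5).

Now suppose no $\gamma_j\lambda$ is a Dirichlet eigenvalue. The function $u=G^\lambda f-\sum_jG_{K_j}f$ solves the homogeneous equation in each 1-cell, so $u=\sum_pu(p)\psi_p$. Since $B_{pq}=\mathcal E_\lambda(\psi_p,\overline{\psi_q})$, testing against $\overline{\psi_q}$ gives

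$$
\sum_pu(p)B_{pq}=\int f\psi_q\,d\mu .
$$

As $f$ is arbitrary, $B$ is invertible, and

$$
\Psi^\lambda=G^\lambda-\sum_jG_{K_j}.
\tag{13}
$$

On the other hand, Theorem A at $\lambda$ and at each $\gamma_j\lambda$ gives

$$
G^\lambda-\Theta^\lambda=\Phi^\lambda+\sum_j(G_{K_j}-\Theta_{K_j}).
$$

Together these prove (6). The statement about limits follows from the continuity in (a). ∎

## 5. Proof of Theorem C

Constants $A,A_0,A_1$ depend only on $(K,\mathcal E,\mu)$, and $A$ may change from line to line. Write $\|\cdot\|_{\mathcal F}=\mathcal E_1^{1/2}$ on $K$.

For $C\in\Lambda$ we have $\min_j\gamma_j\le\gamma_Cs\le1$. Hence, uniformly in $C$,

$$
\|u\|_C^2\asymp r_C^{-1}\|u\circ F_C\|_{\mathcal F}^2 .
\tag{14}
$$

With (R), this gives $g(x,x)\le Ar_C$ for $x\in C$.

We use two standard facts about p.c.f. sets [Ki, §1.3]. Non-nested cells meet only in common boundary points. If $C\subset D$, then $C\cap\partial D\subset\partial C$.

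### Step 1. Weights

Let $\Omega$ be $X$, or a cell that is a union of cells of $\Lambda$. Let $\varphi\ge0$ be a bounded function on $\Omega$ with oscillation at most $1$ on each cell of $\Lambda$ in $\Omega$.

For $0<\varepsilon\le1$, let $\rho$ be harmonic in each such cell and equal to $e^{\varepsilon\varphi}$ on its boundary. The maximum principle gives

$$
\rho\ge1,\qquad e^{-\varepsilon}\le\rho e^{-\varepsilon\varphi}\le e^{\varepsilon}.
$$

Put $\rho_C=\min_{\partial C}\rho$. The function $(\rho/\rho_C-1)\circ F_C$ is harmonic, with boundary values in $[0,2\varepsilon]$. Multiplication is continuous on $\mathcal F$, so (14) gives a constant $A_0\ge1$ with

$$
\|(\rho-\rho_C)u\|_C\le A_0\varepsilon\rho_C\|u\|_C .
$$

Set $c=1/(8A_0)$ and $\varepsilon=c/\kappa$. Then

$$
\tfrac12\rho_C\|u\|_C\le\|\rho u\|_C\le2\rho_C\|u\|_C .
$$

When $\Omega=X$, multiplication by $\rho$ is therefore bounded on $\mathcal F(X)$. It preserves each $\mathcal F_0(X_n)$, and so it preserves $\mathcal D$.

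Let $|z|=s$. The difference $\mathcal E_z^C(\rho u,v)-\mathcal E_z^C(u,\rho v)$ does not change when $\rho$ is replaced by $\rho-\rho_C$. Its modulus is thus at most

$$
2A_0\varepsilon\rho_C\|u\|_C\|v\|_C\le4A_0\varepsilon\|\rho u\|_C\|v\|_C .
$$

Summing over the cells gives

$$
|\mathcal E_z^\Omega(\rho u,v)-\mathcal E_z^\Omega(u,\rho v)|\le\frac1{2\kappa}\|\rho u\|_\Omega\|v\|_\Omega .
\tag{15}
$$

### Step 2. Proof of (7)

Take $\Omega=X$, $\varphi=\min\{d_s(\cdot,y),d_s(x,y)\}$, and $u=Tk_y=G^\lambda(\cdot,y)$. Then $\mathcal E_\lambda(u,\rho v)=\rho(y)\overline{v(y)}$. By (11) and (15),

$$
\|\rho u\|\le\kappa\rho(y)\|k_y\|+\tfrac12\|\rho u\| .
$$

Consequently $\rho(x)|u(x)|\le2\kappa\rho(y)\|k_x\|\|k_y\|$. Since $2e^{2\varepsilon}\le2e^{1/4}<3$, this proves (7).

### Step 3. An interior estimate

If $D$ lies in a cell of $\Lambda$, then $d_s(y,\partial D)\le1$ and (8) follows from (4). Otherwise $D$ is a finite union of cells of $\Lambda$. Take $\Omega=D$ and $\varphi=d_s(\cdot,\partial D)$, so that $\rho=1$ on $\partial D$.

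Let $z\in\{\bar\lambda,s\}$, and note that $\kappa(\bar\lambda)=\kappa$ and $\kappa(s)=1$. Suppose $h\in\mathcal F(D)$ and $f\in L^2(D)$ satisfy $\mathcal E_z^D(h,v)=\langle f,v\rangle$ for all $v\in\mathcal F_0(D)$. We claim that

$$
\|\rho h\|_D\le2\|h\|_D+2\kappa(z)s^{-1/2}\|\rho f\|_2 .
\tag{16}
$$

Put $a=(\rho-1)h\in\mathcal F_0(D)$. For $v\in\mathcal D$, the function $(\rho-1)v|_D$ also lies in $\mathcal F_0(D)$. So (15) gives

$$
|\mathcal E_z(a,v)|\le|\langle(\rho-1)f,v\rangle|+\frac1{2\kappa}\|\rho h\|_D\|v\| .
$$

By (11) at the parameter $z$,

$$
\|a\|\le\kappa(z)s^{-1/2}\|\rho f\|_2+\tfrac12\|\rho h\|_D .
$$

Since $\rho h=h+a$, this proves (16).

### Step 4. An inverse estimate

There is a constant $A_1$ such that, for all $|z|\le1$ and $q\in N_K^z$,

$$
\|q\|_{\mathcal F}\le A_1\sup\{|\langle q,v\rangle|:v\in\mathcal F_0,\ \|v\|_{\mathcal F}\le1\}.
\tag{17}
$$

Otherwise there are $q_n\in N_K^{z_n}$ of norm $1$ for which the supremum tends to $0$. Write $q_n=h_n-z_nG^0q_n$, where $h_n$ is harmonic and $G^0:L^2\to\mathcal F_0$ is the Green operator.

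Along a subsequence, $z_n$ converges, $q_n$ converges in $L^2$, and $h_n$ converges in the finite-dimensional space of harmonic functions. So $q_n$ converges in $\mathcal F$. The limit has norm $1$ and is $L^2$-orthogonal to the dense subspace $\mathcal F_0$, a contradiction.

### Step 5. Proof of (8)

Let $u\in\mathcal D$ be orthogonal to $Z_D$. Since $N_D^{\bar\lambda}$ is finite dimensional, there is $q\in N_D^{\bar\lambda}$ with

$$
(u,v)_D=\langle q,v\rangle\qquad\text{for all }v\in\mathcal F_0(D).
$$

Rescaling this equation on a cell $C\in\Lambda$ inside $D$ and applying (17) gives

$$
\gamma_C\|q\circ F_C\|_{\mathcal F}\le A_1\|u\circ F_C\|_{\mathcal F}.
$$

By (14) and summation over $C$, we get $\|q\|_D\le As\|u\|_D$.

Apply (16) first with $(h,z,f)=(q,\bar\lambda,0)$, and then with $(h,z,f)=(u,s,q)$. This gives

$$
\|\rho q\|_2\le s^{-1/2}\|\rho q\|_D\le As^{1/2}\|u\|,\qquad \|\rho u\|_D\le A\|u\| .
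$$

Both $u$ and the zero extension of $(\rho-1)u|_D$ lie in $\mathcal D$. Hence $\rho(y)|u(y)|\le A\|k_y\|\|u\|$.

Choose $u=(1-P_D)k_y$, for which $u(y)=\|u\|^2$. Then

$$
\|(1-P_D)k_y\|\le A\|k_y\|\,e^{-c\,d_s(y,\partial D)/\kappa}.
\tag{18}
$$

Finally, $1-P_D=\Pi+\sum_{C\not\subset D}Q_C$. So (8) follows from (12), (18) and Cauchy–Schwarz. ∎

## 6. Proof of Theorem D

**Lemma 3.** *In both cases of Theorem D, and for every $s>0$, the union $\bigcup_nZ^s_{X_n}$ is dense in $\mathcal D$.*

*Proof in case (i).* By (18) with $\lambda=s$, it suffices to show that $d_s(y,\partial X_n)\to\infty$ for every $y$. Indeed, the closure of the union then contains every $k_y$.

Each point $p$ lies in $X_n\setminus\partial X_n$ for large $n$. All cells of $\Lambda$ that contain $p$ then lie in $X_n$, so there are finitely many of them. Hence each cell of $\Lambda$ meets only finitely many others.

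It follows that only finitely many boundary points of cells of $\Lambda$ lie within a given distance of $y$. Each of them lies in only finitely many $\partial X_n$. For large $n$, the set $\partial X_n$ consists of boundary points of cells of $\Lambda$. This proves the claim.

*Proof in case (ii).* Let $\Gamma$ denote the energy measure, and use quasi-continuous versions of functions. The sub-Gaussian heat kernel bounds imply the following cutoff Sobolev inequality; see [KM, Theorem 3.2], and [AB, Lemma 5.1] for the arbitrary constant $\delta$.

For concentric balls $B\subset B'$ of different radii and every $\delta>0$, there is $\chi\in\mathcal F$ with $0\le\chi\le1$, $\chi=1$ on $B$ and $\chi=0$ off $B'$, such that

$$
I(f):=\int|f|^2\,d\Gamma(\chi)\le\delta\int\chi^2\,d\Gamma(f)+A_\delta\|f\|_2^2\qquad(f\in\mathcal F).
$$

Fix such balls with $\overline{B'}\cap V_0=\emptyset$, fix a cell $K_w\subset B$, and take $\delta=1/18$. Multiplication by $\chi$ is then bounded from $\mathcal F$ to $\mathcal F_0$. Since $\int\chi^2d\Gamma(f)\le2\mathcal E(\chi f)+2I(f)$, we obtain

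$$
I(f)\le\tfrac18\mathcal E(\chi f)+A\|f\|_2^2 .
\tag{19}
$$

The Leibniz and chain rules give, for $k=1,2$ and $\tau>0$,

$$
\mathcal E_\tau(\chi^kf)=\operatorname{Re}\mathcal E_\tau(f,\chi^{2k}f)+k^2I(\chi^{k-1}f).
\tag{20}
$$

This holds first for bounded $f$, and then for all $f\in\mathcal F$ by continuity.

Let $\tau\ge1$. Suppose $u\in\mathcal F$ and $q\in N_K^\tau$ satisfy $\mathcal E_\tau(u,v)=\langle q,v\rangle$ for all $v\in\mathcal F_0$. By (20) and (19),

$$
\mathcal E_\tau(\chi^2q)=4I(\chi q)\le\tfrac12\mathcal E(\chi^2q)+4A\|\chi q\|_2^2 ,
$$

so $\mathcal E_\tau(\chi^2q)\le8A\|\chi q\|_2^2$. Since $\|\chi q\|_2^2=\mathcal E_\tau(u,\chi^2q)$, it follows that $\|\chi q\|_2^2\le8A\,\mathcal E_\tau(u)$.

Applying (20) and (19) to $u$ gives

$$
\tfrac78\mathcal E_\tau(\chi u)\le\|\chi q\|_2\|u\|_2+A\|u\|_2^2 .
$$

Now $\|u\|_2^2\le\tau^{-1}\mathcal E_\tau(u)$ and $\chi=1$ on $K_w$. Therefore

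$$
\mathcal E_\tau^{K_w}(u)\le A'\tau^{-1/2}\mathcal E_\tau(u),
\tag{21}
$$

with $A'$ independent of $\tau$.

The functions $u$ just considered form the space $N_K^\tau+G^\tau N_K^\tau$, where $G^\tau$ is the Dirichlet resolvent on $K$. The $\mathcal E_\tau$-orthogonal complement of this space is $Z_K^\tau$. So (21) holds for every $u$ that is $\mathcal E_\tau$-orthogonal to $Z_K^\tau$.

For infinitely many $n$ we have $X_{n-|w|}=F_{X_n}(K_w)$. If $u\in\mathcal D$ is orthogonal to all $Z_{X_n}^s$, then rescaling (21) gives, for all large such $n$,

$$
\|u\|^2_{X_{n-|w|}}\le A'(\gamma_{X_n}s)^{-1/2}\|u\|^2 .
$$

Since $\gamma_{X_n}\to\infty$, we conclude that $u=0$. ∎

**Completion of the proof.** For any $\lambda\neq0$, let $U=(\lambda+H)(s+H)^{-1}$. This is a bounded operator on $\mathcal D$, characterized by $(Ua,v)=\mathcal E_\lambda(a,v)$. By Lemma 1(c) and (9),

$$
Ua=L_{X_n}a\in Z^\lambda_{X_n}\qquad\text{for }a\in Z^s_{X_n}.
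\tag{22}
$$

If $\lambda\notin\sigma(\Delta)$, then $U$ is an isomorphism. By Lemma 3 and (22), $\bigcup_nZ^\lambda_{X_n}$ is dense. Hence $\Pi=0$ and $\Theta=0$.

For the converse, (9) shows that $L_C^{-1}=L_{X_n}^{-1}$ on $Z_C$ when $C\subset X_n$. By Lemma 1(a),

$$
\sum_{C\subset X_n}\Phi_C=L_{X_n}^{-1}P_{X_n}(s+H)^{-1}.
$$

The map $(s+H)^{-1}$ is an isometry from the antidual of $\mathcal D$ onto $\mathcal D$. So $\kappa_n$ is the norm of $L_{X_n}^{-1}$ on $Z_{X_n}^\lambda$. If $\kappa<\infty$, Lemma 2 gives $\kappa_n\le\kappa$.

Suppose $\kappa'=\sup_n\kappa_n<\infty$. By (22) and Lemma 3, $\|a\|\le\kappa'\|Ua\|$ for all $a\in\mathcal D$. The spectral theorem then gives $\kappa\le\kappa'$. ∎

## 7. Two consequences

In this section we keep the setting of Theorem C.

**Corollary 1.** *Let $0<\delta\le1$ and $s>0$, with $s\ge1$ if $X=K$. Suppose $\sigma(H)$ does not meet $((1-\delta)s,(1+\delta)s)$. Then the kernel of the spectral projection satisfies*

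$$
|\mathbf 1_{[0,s]}(H)(x,y)|\le\frac{9s}{\delta}\sqrt{g(x,x)g(y,y)}\;e^{-c\delta\,d_s(x,y)/3}.
$$

*Proof.* The projection is $(2\pi i)^{-1}\oint_{|\lambda|=s}(\lambda+H)^{-1}d\lambda$. On this circle $\kappa\le3/\delta$. Apply (7). ∎

On the standard gasket, this bounds the Dirichlet kernels at spectral gaps, studied in [S2], by

$$
A\delta^{-1}s^{\log3/\log5}\exp\big(-c'\delta\,s^{\log2/\log5}|x-y|\big).
$$

**Corollary 2.** *Let $X$ be any blowup with Dirichlet conditions, for any self-similar measure, and let $\lambda\notin(-\infty,0]$. Then the original series converges as well: $\sum_{C\subset X_n}\Psi_C\to G^\lambda$ uniformly on each $X_m\times X_m$.*

*Proof.* Condition (NR) holds for such $\lambda$. By (1), the function $u_n=\sum_{C\subset X_n}\Psi_C(\cdot,y)$ is the Dirichlet resolvent kernel of $X_n$. With $u=Tk_y$, we therefore have $\mathcal E_\lambda(u-u_n,v)=0$ for all $v\in\mathcal F_0(X_n)$.

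Put $\theta=\arg\lambda$. Then $|\mathcal E_\lambda(v,v)|\ge\cos(\theta/2)\|v\|^2$, and so

$$
\|u-u_n\|\le\sec(\theta/2)\operatorname{dist}(u,\mathcal F_0(X_n)).
$$

The right side tends to $0$ uniformly on the compact set $\{Tk_y:y\in X_m\}$. ∎

## 8. Sharpness

**Condition (NR) fails inside spectral gaps.** Consider the standard gasket, where $\gamma_j=1/5$. Let $f$ be the entire function with $f(0)=0$, $f'(0)=2/3$ and $f(5t)=f(t)(5-f(t))$.

By spectral decimation [FS], every Dirichlet eigenvalue $t$ of $H$ satisfies either $f(t/5)=2$, or $f(t/5^m)\in\{3,5\}$ for some $m\ge1$. The lowest eigenvalue $t_1$ has $f(t_1/5)=2$ and $0<f(t_1/5^m)<1/2$ for $m\ge2$. In particular $f(t_1)=6$.

So for $t$ in some open interval $I$ around $t_1$,

$$
|f(t/5^m)|<1\ \ (m\ge2),\qquad 1<f(t/5)<3,\qquad f(t)>5,\qquad f(5^mt)<0\ \ (m\ge1).
$$

Hence $5^kI$ contains no Dirichlet eigenvalue for any $k\ge1$.

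At $\lambda=-5^kt_1$, the number $\kappa$ is therefore bounded independently of $k$, and our estimates hold uniformly in $k$. Yet (NR) fails at each of these points. By (13), $\Psi$ has a pole at $-5t_1$, so the terms of (1) with $|w|=k-1$ have a pole at $-5^kt_1$.

**The term $\Theta$ is necessary on $K$.** Suppose that some family $\Xi$ satisfied $G^\lambda=\sum_C\Xi_C$ for all nonreal $\lambda$. Subtracting the same identity on the 1-cells and using (13) gives $\Xi=\Psi$. So no series without an extra term can avoid these poles.

**The dependence on $\kappa$ is optimal.** Inequality (4) is an equality when $\lambda>0$ and $x=y$. The prefactor $\kappa$ in (4) and (7) cannot be replaced by a smaller power, because $G^\lambda$ has a simple pole at each eigenvalue on $K$.

The real line is a blowup of the interval, and there

$$
\kappa=\sec(\tfrac12\arg\lambda),\qquad |G^\lambda(x,y)|=\frac{e^{-\sqrt s\,|x-y|/\kappa}}{2\sqrt s}.
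$$

Since $d_s(x,y)\asymp\sqrt s\,|x-y|$ at large distances, the rate $1/\kappa$ in (7) cannot be improved in general, apart from the constant $c$.
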